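\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\tr}{\mathrm{tr}}
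\setlist[enumerate]{itemsep=1pt,topsep=2pt}

\begin{document}

\title{The Effective Shafarevich Conjecture for K3 Surfaces of Picard Rank at Least 19}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Kuga--Satake variety of a K3 surface over $\Q$ of geometric Picard rank $19$ is built from geometric factors of a modular Jacobian whose level is controlled by the primes of bad reduction. We then prove the effective Shafarevich conjecture for K3 surfaces of Picard rank $\ge19$ over totally real fields of odd degree, and also in rank $18$ when the transcendental Galois representation has trivial determinant. Over $\Q$, the height, the N\'eron--Severi discriminant and the transcendental Brauer group are bounded polynomially in the product of the bad primes.
\end{abstract}

\tableofcontents

\section{Background}

\subsection{Introduction and Notation}

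Fix a number field $F\subset\C$ and a finite set $S$ of finite places of $F$. Consider a K3 surface $X/F$ whose geometric Picard rank is $\rho$, and write $\Xbar=X_{\Qbar}$. The transcendental lattice $T\subset H^2(X(\C),\Z)$ has rank $n=22-\rho$, and it gives Galois representations
\[
\tau_\ell:G_F\to \mathrm{O}(T_\ell),\qquad T_\ell=T\otimes\Z_\ell(1).
\]
Their determinant $\eta$ has order at most two and does not depend on $\ell$. We call $X$ \emph{unramified outside $S$} if, for every $\ell$, the representation $H^2(\Xbar,\Q_\ell)$ is unramified at all $v\notin S$ with $v\nmid\ell$. This holds when $X$ has good reduction outside $S$.

The Shafarevich conjecture for K3 surfaces says that only finitely many $X/F$ are unramified outside $S$. Andr\'e \cite{And} proved it for polarized surfaces with good reduction, She \cite{She} removed the polarization, and Takamatsu \cite{Tak} obtained the cohomological form just stated. These proofs use the finiteness theorem of Faltings \cite{Fal}, and so they give no bound for any of the following:
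\begin{itemize}
\item the height $h(X)$, which is the stable Faltings height of the Kuga--Satake variety of $T$ (Definition \ref{defKS});
\item the discriminant $d(X)=|\mathrm{disc}\,\NS(\Xbar)|$;
\item the order $b(X)$ of $\Br(\Xbar)^{G_F}$, a group which contains the transcendental Brauer group of $X$.
\end{itemize}
The effective Shafarevich conjecture asks for bounds that can be computed from $F$ and $S$. Bounds for $d(X)$ and $h(X)$ make the finiteness of the complex surfaces $X_\C$ effective: the first leaves finitely many lattices $T$, and the second bounds the height of the period point on the Shimura variety of $T$. Our main theorem gives such bounds over $\Q$, with polynomial dependence on $S$.

\begin{thm}\label{main}
There are effectively computable absolute constants $c$ and $\kappa$ with the following property. Let $X/\Q$ be a K3 surface unramified outside $S$, and put $N=\prod_{p\in S}p$. Suppose that $\rho\ge19$, or that $\rho=18$ and $\eta=1$. Then
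\[
h(X)\le cN^6,\qquad d(X)\le cN^{\kappa},\qquad b(X)\le cN^{\kappa}.
\]
\end{thm}

Over other fields we prove the following.

\begin{thm}\label{mainF}
There is an algorithm which, given $F$ and $S$, returns an upper bound for $h(X)$, $d(X)$ and $b(X)$, valid for every K3 surface $X/F$ that is unramified outside $S$ and satisfies one of the following:
\begin{enumerate}
\item[(1)] $F$ is totally real of odd degree, and either $\rho\ge19$, or $\rho=18$ and $\eta=1$;
\item[(2)] $\rho=20$, or $\rho=19$ and $T$ is isotropic, or $\rho=18$ and $T\otimes\Q$ is a sum of two hyperbolic planes.
\end{enumerate}
\end{thm}

Neither theorem fixes a polarization or a N\'eron--Severi lattice. In particular, one can compute from $F$ and $S$ a finite list of lattices containing $\NS(\Xbar)$ for all these surfaces.

\begin{eg}
Suppose that $\rho=19$ and $T$ is anisotropic. This is the case when $\Xbar$ is the Kummer surface of a simple abelian surface with quaternionic multiplication. The period point then lies on a compact Shimura curve. There are no cusps, so the usual reduction to $S$-unit equations is not available. Theorem \ref{main} treats all of these curves at once.
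\end{eg}

The closest earlier results concern abelian varieties. Following an idea of Frey, Murty--Pasten \cite{MuP} used modularity to bound heights of elliptic curves over $\Q$. Von K\"anel \cite{vK} proved the effective Shafarevich conjecture for abelian varieties of $\GL_2$-type of given dimension over $\Q$, and Alp\"oge \cite{Alp} proved it over totally real fields of odd degree. For K3 surfaces, the case $\rho=20$ goes back to Shafarevich \cite{Sha}, and \cite{CTTV} bounds Brauer groups of certain Kummer surfaces in terms of a height. We know of no earlier bound in terms of $F$ and $S$ for general K3 surfaces of rank $19$. Conjectures of Shafarevich and V\'arilly-Alvarado \cite{Sha,VA} predict that $d(X)$ and the transcendental Brauer group are bounded independently of $S$. We do not prove this.

The difficulty is that the Kuga--Satake variety and its endomorphisms are defined only over an extension of $F$, which need not be totally real. We therefore pass to abelian varieties of $\GL_2$-type over $F$ itself by lifting projective representations. This is Ribet's construction for $\Q$-curves \cite{Rib}. Such lifts of the Galois representations of K3 surfaces were studied by Patrikis \cite{Pat} and used by Gu \cite{Gu} for potential automorphy. Here we must also control their ramification and their dimension. Our bound for the dimension grows with $S$, while the height bound of \cite{vK} is exponential in the dimension. To get a polynomial bound over $\Q$ we work inside a modular Jacobian instead, using an inequality of R\'emond.

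The remainder of this chapter collects the facts on heights that we need. In Chapter 2 we descend the Kuga--Satake variety to an extension of bounded degree. In Chapter 3 we construct the abelian varieties of $\GL_2$-type. In Chapter 4 we take $F=\Q$, bound their level, and bound the height of the modular Jacobian. In Chapter 5 we bound $d(X)$ and $b(X)$ in terms of $h(X)$. Both theorems are proved in Chapter 6.

The conjecture remains open outside the cases stated. When $\rho=18$ and $\eta\ne1$, the two-dimensional representations exist only over a quadratic extension of $F$. The case $\rho=17$ includes the Kummer surfaces of generic abelian surfaces, for which no effective height bound is known.

We write $G_F$ for the absolute Galois group, $\epsilon$ for the cyclotomic character and $\Frob_v$ for an arithmetic Frobenius. For an abelian variety $A$ we put $V_\ell A=H_1(A(\C),\Z)\otimes\Qbar_\ell$, with its Galois action. For a two-dimensional linear or projective representation $r$, the three-dimensional adjoint representation is $\Ad r$. The symbols $c_1,c_2,\dots$ and the constants implied by $\ll$ are absolute and effectively computable.

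\subsection{Heights of Abelian Varieties}

Let $h(A)$ denote the stable Faltings height of an abelian variety $A/\Qbar$, normalized as in \cite{Fal}, and put $h^+(A)=\max(1,h(A))$. The height is additive on products and satisfies $h(A^\vee)=h(A)$.

\begin{thm}\label{facts}
Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $k$.
\begin{enumerate}
\item[(1)] (Faltings \cite{Fal}) If $\phi:A_{\Qbar}\to A'$ is an isogeny, then $h(A')\le h(A)+\frac12\log\deg\phi$.
\item[(2)] (Bost; see the appendix of \cite{GR1}) We have $h(A)\ge-\frac32g$.
\item[(3)] (R\'emond \cite{Rem}) If $C\subset A_{\Qbar}$ is an abelian subvariety, then $h(C)+h(A/C)\le h(A)$.
\item[(4)] (Silverberg \cite{Sil}) All endomorphisms of $A_{\Qbar}$ are defined over an extension of $k$ of degree at most $2(9g)^{2g}$.
\item[(5)] (Gaudron--R\'emond \cite[Th\'eor\`eme 1.4]{GR2}) If $A'/k$ is geometrically isogenous to $A$, then there is an isogeny $A_{\Qbar}\to A'_{\Qbar}$ of degree at most $\big(2[k:\Q]h^+(A)\big)^{\kappa(g)}$, where $\kappa(g)$ is effectively computable from $g$.
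\end{enumerate}
\end{thm}

We say that $J$ \emph{dominates} $A$ if every simple isogeny factor of $A_{\Qbar}$ is an isogeny factor of $J_{\Qbar}$. The point of the next lemma is its mild dependence on $\dim J$.

\begin{lem}\label{dominate}
Let $A$ and $J$ be abelian varieties over a number field $k$, with $\dim A\le8$ and $\dim J=g\ge1$. If $J$ dominates $A$, then
\[
h^+(A)\ll h^+(J)+g\log(2g)+\log[k:\Q].
\]
\end{lem}

\begin{proof}
Choose abelian subvarieties $C_1,\dots,C_s$ of $J_{\Qbar}$, with $s\le8$, whose product $A'$ is isogenous to $A_{\Qbar}$. Parts (2) and (3) of Theorem \ref{facts} give $h(C_j)\le h(J)+\frac32g$, so $h^+(A')\ll h^+(J)+g$.

Each $C_j$ is the image of an endomorphism of $J_{\Qbar}$. By part (4), both $A$ and $A'$ are therefore defined over a field $k'$ with $\log[k':\Q]\ll g\log(2g)+\log[k:\Q]$. Apply part (5) to $A'$, whose dimension is at most $8$. We get an isogeny $\phi:A'\to A$ with
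\[
\log\deg\phi\ll 1+\log[k':\Q]+\log h^+(A').
\]
Part (1) now gives the result.
\end{proof}

\section{Kuga--Satake Varieties over Fields of Bounded Degree}

In this chapter $F$ is any number field. We give the even lattice $T$ the quadratic form $x\mapsto-\frac12(x,x)$. Let $C(T)$ be its Clifford algebra and $C^+(T)$ the even part. An oriented orthogonal basis $e_1,e_2$ of the real plane underlying $H^{2,0}\oplus H^{0,2}$ can be scaled so that $(e_1e_2)^2=-1$. Left multiplication by $e_1e_2$ is then a complex structure on $C(T)\otimes\R$.

\begin{defn}\label{defKS}
The Kuga--Satake variety of $X$ is the complex abelian variety
\[
A_X=(C(T)\otimes\R)/C(T),
\]
of dimension $2^{n-1}$. It is defined over $\Qbar$ by the next proposition, and we put $h(X)=h(A_X)$.
\end{defn}

\begin{prop}\label{KS}
(cf.\ \cite{And,Riz}) Suppose that $X$ is unramified outside $S$. There is an extension $F'/F$ of degree at most $c_1$, unramified at the finite places outside $S\cup\{v\mid3\}$, such that:
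\begin{enumerate}
\item[(1)] $G_{F'}$ acts trivially on $\NS(\Xbar)$.
\item[(2)] $A_X$ has a model over $F'$, and $G_{F'}$ acts on $C(T)\otimes\hat\Z$ by left multiplication through a homomorphism $r:G_{F'}\to\GSpin(T)(\Af)$. This homomorphism lifts $(\tau_\ell)_\ell$ and has spinor similitude $\epsilon$.
\item[(3)] This model has good reduction at the places not above $S\cup\{v\mid 3\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_1/F$ be the extension cut out by $\NS(\Xbar)$ and $\eta$. Its degree is absolutely bounded, because a finite subgroup of $\GL_{20}(\Z)$ injects into $\GL_{20}(\mathbb F_3)$. Choose a primitive ample class on $\Xbar$, and let $P\supset T$ be its orthogonal complement in $H^2(X(\C),\Z)$. Put
\[
K=\GSpin(P)(\Af)\cap\big(C(P)\otimes\hat\Z\big)^\times,\qquad K'=\{g\in K:g\equiv1\bmod 3\},
\]
and let $K_0$ and $K_0'$ be their images in $\SO(P)(\Af)$. We use three facts from \cite{Riz,MP1,MP2}.
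\begin{enumerate}
\item[(i)] $K_0$ is the subgroup of $\SO(P\otimes\hat\Z)$ acting trivially on $P^\vee/P$.
\item[(ii)] The period map is defined over $\Q$. Thus $X$ gives an $F_1$-point of the stack $\Sh_{K_0}(\SO(P))$, and the associated homomorphism $G_{F_1}\to K_0$ is the action on $P\otimes\hat\Z(1)$.
\item[(iii)] The canonical model of $\Sh_{K'}(\GSpin(P))$ carries an abelian scheme with first homology $C(P)$. At a point over a number field, the Galois group acts on the Tate module by left multiplication through the associated homomorphism to $K'$.
\end{enumerate}

Let $G_{F'}$ be the inverse image of $K_0'$ in $G_{F_1}$. The rank of $C(P)$ is $2^{21}$, so $[K:K']$ and $[F':F]$ are absolutely bounded. The groups $K_0$ and $K_0'$ differ only at $3$, so $G_{F'}$ contains the kernel of the action on $H^2(\Xbar,\Z_3(1))$. This proves the statement about the ramification of $F'$.

The kernel of $\GSpin(P)\to\SO(P)$ is $\mathbb G_m$, and $\Af^\times$ is the direct product of $\Q^\times$ and $K'\cap\Af^\times$. Hence $\Sh_{K'}(\GSpin(P))\to\Sh_{K_0'}(\SO(P))$ is an isomorphism. We obtain an abelian variety $A_P/F'$ with first homology $C(P)$, and a homomorphism $r:G_{F'}\to K'$ lifting the action on $P\otimes\hat\Z(1)$. The Weil pairing shows that its spinor similitude is $\epsilon$.

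The orthogonal complement of $T$ in $P$ consists of algebraic classes, which $G_{F'}$ fixes. So $r$ takes values in the inverse image of $\SO(T)$, which is $\GSpin(T)$. Now $C(T)$ is a primitive Hodge sublattice of $C(P)$, so $A_X$ is an abelian subvariety of $(A_P)_\C$. Its Tate module is stable under $G_{F'}$, so it is defined over $F'$. This proves (1) and (2).

At a place not above $S\cup\{v\mid3\}$, inertia acts trivially on $T_3$. It therefore acts on the $3$-adic Tate module of $A_X$ by scalars. These scalars have square $1$ and are congruent to $1$ modulo $3$, so they equal $1$. The criterion of N\'eron--Ogg--Shafarevich gives (3).
\end{proof}

\section{Descent to Abelian Varieties of $\GL_2$-type}

Throughout this chapter $F$ is totally real, $X$ is unramified outside $S$, and either $n=3$, or $n=4$ and $\eta=1$. Put $I=\{1\}$ in the first case and $I=\{1,2\}$ in the second.

\subsection{Lifts with Controlled Ramification}

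Over $\Qbar_2$ we have $\GSpin_3=\GL_2$, and $\GSpin_4$ is the group of pairs in $\GL_2\times\GL_2$ with equal determinant. These give maps $\SO_3\to\PGL_2$ and $\SO_4\to\PGL_2\times\PGL_2$. Apply the first to $\tau_2\otimes\eta$ when $n=3$, and the second to $\tau_2$ when $n=4$. We obtain homomorphisms $\bar r_i:G_F\to\PGL_2(\Qbar_2)$ for $i\in I$, unramified outside $S\cup\{v\mid2\}$, with
\begin{equation}\label{wedge}
\textstyle\bigwedge^2T_2\otimes\Qbar_2\cong\bigoplus_{i\in I}\Ad\bar r_i .
\end{equation}
By Proposition \ref{KS}, the restriction of $\bar r_i$ to $G_{F'}$ has a lift $r_i:G_{F'}\to\GL_2(\Qbar_2)$ of determinant $\epsilon$. Since $C(T)\otimes\Q$ is a free module over $C^+(T)\otimes\Q$, the representation $V_2A_X$ is a direct sum of copies of the $r_i$, and each $r_i$ occurs.

\begin{lem}\label{lift}
One can compute from $F$ and $S$ a positive integer $m$ and a finite set $S'\supset S\cup\{v\mid 2\}$ with the following property. For every $X$ as above and every $i\in I$, there is a lift $\tilde r_i:G_F\to\GL_2(\Qbar_2)$ of $\bar r_i$ which is unramified outside $S'$ and has determinant $\epsilon\psi_i$, where $\psi_i^m=1$. Moreover $\tilde r_i|_{G_{F'}}$ is a twist of $r_i$ by a character of finite order.
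\end{lem}

\begin{proof}
The map $\GL_2\to\PGL_2\times\mathbb G_m$ given by projection and determinant is a central extension by $\mu_2$. Let $\beta\in H^2(G_F,\mu_2)=\Br(F)[2]$ be the obstruction to lifting the pair $(\bar r_i,\epsilon)$. An unramified local homomorphism always lifts, so $\beta$ is trivial at the finite places outside $S\cup\{v\mid2\}$. Thus $\beta$ belongs to a finite set $\mathcal B$ depending only on $F$ and $S$, which can be listed by local invariants.

For a character $\psi$ of finite order, let $\delta(\psi)\in\Br(F)[2]$ be the obstruction to extracting a square root of $\psi$. Its invariant at $v$ is determined by $\psi_v(-1)$. The obstruction to lifting $(\bar r_i,\epsilon\psi)$ is $\beta+\delta(\psi)$. Tate's theorem $H^2(G_F,\Q/\Z)=0$ \cite[\S6]{Ser1} shows that $\delta$ is surjective. A search through ray class characters therefore terminates with a finite set $\Psi$ such that $\delta(\Psi)\supset\mathcal B$.

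Let $m$ be a common multiple of the orders of the elements of $\Psi$. Let $S'$ contain $S$, the places above $2$, the places at which some element of $\Psi$ ramifies, and a set of generators of the class group.

Choose $\psi_i\in\Psi$ with $\delta(\psi_i)=\beta$, and a lift $\tilde r_i$ of determinant $\epsilon\psi_i$. On $G_{F'}$ it equals $r_i\otimes\chi$ with $\chi^2=\psi_i$. So $\chi$ has finite order, and $\tilde r_i$ ramifies at only finitely many places. At $v\notin S'$, inertia acts through $\{\pm1\}$. Since $S'$ generates the class group, there is $a\in F^\times$ whose valuation at $v\notin S'$ is odd exactly when this action is nontrivial. Such places have odd residue characteristic, so their inertia groups have a unique nontrivial quadratic character. Twisting by the character of $F(\sqrt a)/F$ thus removes all ramification outside $S'$, and it does not change the determinant.
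\end{proof}

\subsection{The Abelian Varieties and Their Dimension}

An abelian variety $B/F$ is of $\GL_2$-type if $\End_F(B)\otimes\Q$ contains a number field of degree $\dim B$.

\begin{prop}\label{GL2}
(cf.\ \cite{Rib}) For each $i\in I$ there is a simple abelian variety $B_i/F$ such that:
\begin{enumerate}
\item[(1)] $E_i=\End_F(B_i)\otimes\Q$ is a field of degree $\dim B_i$, and $\tilde r_i$ is a direct summand of $V_2B_i$;
\item[(2)] $B_i$ has good reduction outside $S'$;
\item[(3)] $\prod_{i\in I}B_i$ dominates $A_X$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite extension $F''/F'$ over which $\tilde r_i$ and $r_i$ agree. By Frobenius reciprocity, $\tilde r_i$ embeds in the Tate module of $\mathrm{Res}_{F''/F}A_X$, which is semisimple by \cite{Fal}. The representation $\tilde r_i$ is irreducible. Indeed, a one-dimensional summand would be a Hodge--Tate character of the totally real field $F$, and hence a power of $\epsilon$ times a character of finite order. This is impossible, since its value at $\Frob_v$ has absolute value $(\mathrm Nv)^{1/2}$.

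Let $B_i$ be a simple factor over $F$ whose Tate module contains $\tilde r_i$. Let $D=\End_F(B_i)\otimes\Q$, with center $E_i$ and $[D:E_i]=e^2$. By \cite{Fal},
\[
V_2B_i=\bigoplus_{\sigma:E_i\to\Qbar_2}W_{i,\sigma}^{\oplus e},
\]
where the $W_{i,\sigma}$ are irreducible and pairwise non-isomorphic. They all have the same dimension, because $H_1(B_i(\C),\Q)$ is an $E_i$-vector space. One of them is $\tilde r_i$, so $\dim B_i=e[E_i:\Q]$. Since $F\subset\R$, the division algebra $D$ acts on the subspace of $H_1(B_i(\C),\Q)$ fixed by complex conjugation, which has dimension $\dim B_i$. Hence $e^2[E_i:\Q]$ divides $e[E_i:\Q]$, and $e=1$. This proves (1).

Let $v\notin S'$, so that $v\nmid2$. Over an extension where $B_i$ is semistable, the rational character group of the toric part at $v$ is an $E_i$-vector space. So the monodromy operator has the same rank on every $W_{i,\sigma}$ \cite[Exp.~IX]{SGA7}. This rank is zero on $\tilde r_i$, so $B_i$ has potentially good reduction at $v$. An element of inertia then acts through an automorphism of the special fiber that commutes with $E_i$ \cite{ST}. Its trace on $W_{i,\sigma}$ is therefore $\sigma(t)$ for a single $t\in E_i$. Looking at $\tilde r_i$ gives $t=2$. The element acts with finite order, so it acts trivially on every $W_{i,\sigma}$. This proves (2).

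Over a sufficiently large number field, every irreducible constituent of $V_2A_X$ occurs in some $V_2B_i$. The isogeny theorem of \cite{Fal} gives (3).
\end{proof}

Fix an embedding $\Qbar\subset\Qbar_2$, and view $E_i$ inside $\Qbar$ through the embedding that corresponds to $\tilde r_i$. For any prime $\ell$ and any $\sigma:\Qbar\to\Qbar_\ell$, let $W_{i,\sigma}$ be the two-dimensional summand of $V_\ell B_i$ on which $E_i$ acts through $\sigma$.

\begin{lem}\label{adjoint}
For every $\ell$ and $\sigma$, the sum $\bigoplus_{i\in I}\Ad W_{i,\sigma}$ is isomorphic to the semisimplification of $\bigwedge^2T_\ell\otimes\Qbar_\ell$.
\end{lem}

\begin{proof}
For almost all $v$ there are $a_{i,v},d_{i,v}\in E_i$ such that $\Frob_v$ has trace $\sigma(a_{i,v})$ and determinant $\sigma(d_{i,v})$ on $W_{i,\sigma}$ \cite[\S3]{Rib}. By the Weil conjectures for $X$, the trace $t_v$ of $\Frob_v$ on $\bigwedge^2T_\ell$ is rational and independent of $\ell$. So \eqref{wedge} gives the identity
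\[
\sum_{i\in I}\big(a_{i,v}^2/d_{i,v}-1\big)=t_v
\]
in $\Qbar$. Apply $\sigma$ and use the Chebotarev density theorem.
\end{proof}

\begin{lem}\label{dimension}
Let $u$ be the number of characters of $G_F$ of order dividing $2m$ that are unramified at the finite places outside $S'$. Then $\dim B_i\le64u$.
\end{lem}

\begin{proof}
We count the pairwise non-isomorphic summands $W_{i,\sigma}$ of $V_2B_i$, of which there are $\dim B_i$. By Lemma \ref{adjoint}, each $\Ad W_{i,\sigma}$ is a summand of one fixed semisimple representation of dimension at most $6$. So it has at most $64$ possible isomorphism classes.

Suppose that $\Ad W_{i,\sigma}\cong\Ad W_{i,\sigma'}$. Isomorphic semisimple orthogonal representations over $\Qbar_2$ are isometric, and $\mathrm O_3=\{\pm1\}\times\SO_3$. So the two projective representations are conjugate, and $W_{i,\sigma'}\cong W_{i,\sigma}\otimes\chi$ for a character $\chi$. By Proposition \ref{GL2}(2), $\chi$ is unramified outside $S'$. Both determinants are $\epsilon$ times a Galois conjugate of $\psi_i$, so $\chi^{2m}=1$. Each of the $64$ classes therefore accounts for at most $u$ summands.
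\end{proof}

Class field theory computes $u$ from $F$, $m$ and $S'$.

\section{Modular Jacobians}

In this chapter $F=\Q$ and $N=\prod_{p\in S}p$. We keep the hypotheses of Chapter 3.

\subsection{The Level}

\begin{thm}\label{modular}
(Ribet \cite{Rib}, Khare--Wintenberger \cite{KW}) Every simple abelian variety of $\GL_2$-type over $\Q$ is isogenous to the factor $A_f$ of $J_1(M)$ attached to a newform $f$ of weight two and some level $M$.
\end{thm}

\begin{prop}\label{level}
There is an absolute positive integer $c_2$ such that $J_1(c_2N^2)$ dominates $A_X$.
\end{prop}

\begin{proof}
Let $f_i$ be a newform attached to $B_i$. We may replace $f_i$ by any twist by a Dirichlet character. Over a large number field, the Tate module of the twisted $A_{f_i}$ still contains $r_i$, so $\prod_iA_{f_i}$ still dominates $A_X$. It suffices to find a twist whose level divides $c_2N^2$.

Fix a prime $p$. Put $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$, and let $W$ be an $\ell$-adic representation of $f_i$. By Carayol \cite{Car}, the exponent of $p$ in the level is the conductor exponent of $W$ at $p$. By Lemma \ref{adjoint}, any element of $G_\Q$ that acts trivially on $T_\ell$ acts on $W$ by a scalar. A twist by a character of $p$-power conductor does not affect the other primes, so we can treat each $p$ separately.

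Suppose that $p\nmid N$. Then inertia at $p$ acts on $W$ through a scalar character. This character is invariant under the decomposition group, so by local class field theory it comes from a character of $\Z_p^\times$, which has finite order. After a twist, $W$ is unramified at $p$.

Suppose that $p\mid N$. Every finite-order character of $1+p\Z_p$ (for odd $p$) or of $1+4\Z_2$ is a square. After a twist, we may therefore assume that the $p$-part of the nebentypus has conductor dividing $p$, or dividing $4$ if $p=2$. Let $\mathcal P$ be the image of wild inertia in $\GL(W)$, which is a finite $p$-group. Then $\det\mathcal P$ is trivial for odd $p$, and has order at most $2$ for $p=2$. So $\mathcal P$ contains no nontrivial scalar for odd $p$, and at most four scalars for $p=2$.

The projective image of $\mathcal P$ is a quotient of the image of wild inertia in $\GL(T_\ell)$. The latter injects into $\GL_4(\mathbb F_\ell)$, because the kernel of reduction is a pro-$\ell$ group. Since $|\GL_4(\mathbb F_2)|=2^6\cdot3^2\cdot5\cdot7$, the group $\mathcal P$ is trivial for $p>7$. The conductor exponent is then at most $2$.

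For $p\le7$ we have $|\mathcal P|=p^s$ with $s$ absolutely bounded. The conductor exponent is at most $2\big(1+s+\frac1{p-1}\big)$ by the estimate of \cite[\S4.9]{Ser2}. These four primes account for the constant $c_2$.
\end{proof}

\subsection{The Height of $J_1(M)$}

A polynomial bound for $h(J_1(M))$ follows from the work of Javanpeykar \cite{Jav}. The direct argument below gives a smaller exponent. It uses the integrality of the $q$-expansions of N\'eron differentials, as in \cite{Ull,MuP}.

\begin{lem}\label{jacobian}
For $M\ge13$ we have $h^+(J_1(M))\ll M^3$.
\end{lem}

\begin{proof}
Let $g$ be the genus of $X_1(M)$, so that $1\le g\le M^2$. Consider the curve $X_\mu(M)$ over $\Z$ that classifies generalized elliptic curves with an embedding of $\mu_M$. It is smooth over $\Z$, its generic fiber is isomorphic to $X_1(M)$, and the Tate curve gives it a $\Z[[q]]$-point at the cusp $\infty$ \cite[\S\S9, 12]{DI}. The Abel--Jacobi map based at $\infty$ thus extends to a morphism from $X_\mu(M)$ to the N\'eron model of $J_1(M)$.

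Pull back a $\Z$-basis of the invariant differentials on the N\'eron model. We get forms
\[
\omega_j=\sum_{k\ge1}a_{j,k}\,q^{k-1}dq,\qquad a_{j,k}\in\Z,\quad 1\le j\le g.
\]
The stable height is at most the height computed over $\Q$. Therefore
\[
h(J_1(M))\le-\tfrac12\log\det\Gamma+O(g),\qquad \Gamma_{jj'}=\frac i2\int_{X_1(M)(\C)}\omega_j\wedge\overline{\omega}_{j'}.
\]

An element of $\Gamma_1(M)$ with nonzero lower left entry moves the region $\mathrm{Im}\,z>1/M$ off itself. So the disc $|q|<R=e^{-2\pi/M}$ embeds in $X_1(M)(\C)$. Integrating only over this disc shows that $\Gamma\ge\Gamma'$ as Hermitian matrices, where
\[
\Gamma'_{jj'}=\sum_{k\ge1}a_{j,k}a_{j',k}\,\frac{\pi R^{2k}}{k}.
\]
A nonzero holomorphic differential vanishes to order at most $2g-2$ at $\infty$. Hence there are indices $k_1<\dots<k_g\le2g-1$ such that the minor $\det(a_{j,k_s})_{j,s}$ is a nonzero integer. Keeping only these terms in $\Gamma'$ gives
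\[
\det\Gamma\ge\prod_{s=1}^g\frac{\pi R^{2k_s}}{k_s}\ge(2g)^{-g}e^{-8\pi g^2/M}.
\]
Thus $h(J_1(M))\le4\pi g^2/M+\frac12g\log(2g)+O(g)\ll M^3$.
\end{proof}

\section{Discriminants and Brauer Groups}

In this chapter $F$ is any number field and $\rho\ge18$. We bound $d(X)$ and $b(X)$ in terms of $h(X)$ by a quantitative form of the argument of Skorobogatov--Zarhin \cite{SZ}.

\begin{thm}\label{MW}
(Masser--W\"ustholz \cite{MW1,MW2}) Let $Z$ be a principally polarized abelian variety of dimension $g$ over a number field $k$ of degree at most $D$. There are effectively computable constants $C=C(g,D)$ and $\lambda=\lambda(g)$ such that:
\begin{enumerate}
\item[(1)] the discriminant of $\End_k(Z)$ for the Rosati form $\tr(xy^\dagger)$ is at most $Ch^+(Z)^\lambda$;
\item[(2)] there is a positive integer $w\le Ch^+(Z)^\lambda$ which kills the cokernel of $\End_k(Z)\to\End_{G_k}(Z[s])$ for every $s\ge1$.
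\end{enumerate}
\end{thm}

\begin{prop}\label{brauer}
We have $\max\big(d(X),b(X)\big)\le C'h^+(A_X)^{c_3}$, where $C'$ is effectively computable from $[F:\Q]$.
\end{prop}

\begin{proof}
Take $F'$ as in Proposition \ref{KS}, and put $Z=(A_X\times A_X^\vee)^4$. By Zarhin's trick, $Z$ has a principal polarization over $F'$. It has dimension at most $64$ and height $8h(X)$.

Let $\Lambda=\End(H_1(Z(\C),\Z))$, with the form $\tr(xy)$, and let $\mathcal O=\End_{F'}(Z)\subset\Lambda$. The Rosati involution of a principal polarization maps $\mathcal O$ onto itself. So the absolute value $\Delta$ of the discriminant of $\tr(xy)$ on $\mathcal O$ is the Rosati discriminant. Theorem \ref{MW} bounds both $\Delta$ and $w$.

Define $\iota:T\to\Lambda$ by letting $t$ act by left multiplication on the first summand $C(T)$, and by zero on the other summands. This map has three properties.
\begin{enumerate}
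\item[(i)] Its image is primitive. Indeed $\iota(t)(1)=t$, and $T$ is primitive in $C(T)$.
\item[(ii)] It induces a $G_{F'}$-equivariant map $T\otimes\hat\Z(1)\to\Lambda\otimes\hat\Z$. Indeed, conjugation by $r(\gamma)$ acts on $T_\ell$ as $\tau_\ell(\gamma)$.
\item[(iii)] Its image is orthogonal to $\mathcal O$. Indeed, for $x\in\mathcal O$ the map $t\mapsto\tr(x\iota(t))$ is a morphism of Hodge structures $T(1)\to\Z$. It vanishes because $T(1)$ is polarizable and has no nonzero Hodge class.
\end{enumerate}

We claim that $e=w\Delta$ kills $(T\otimes\Q/\Z(1))^{G_{F'}}$. Represent an invariant class by $t/s$, with $t\in T$. By (ii), the endomorphism $\iota(t)$ of $Z[s]$ commutes with $G_{F'}$. Hence $w\iota(t)\equiv x\pmod{s\Lambda}$ for some $x\in\mathcal O$. By (iii), $\tr(xy)\equiv0\pmod s$ for all $y\in\mathcal O$, so $\Delta x\in s\mathcal O$. It follows that $e\,\iota(t)\in s\Lambda$, and (i) gives $et\in sT$. This proves the claim.

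Since $H^2(X(\C),\Z)$ is unimodular, the subgroup $T^\vee/T$ of $T\otimes\Q/\Z(1)$ is isomorphic, as a Galois module, to the discriminant group of $\NS(\Xbar)$. It is therefore fixed by $G_{F'}$ and killed by $e$. As $T$ has rank at most $4$, we get $d(X)\le e^4$.

Finally, the Kummer sequence identifies $\Br(\Xbar)$ with $T^\vee\otimes\Q/\Z(1)$. Multiplication by $e$ maps $T^\vee$ into $T$. It induces an equivariant map $T^\vee\otimes\Q/\Z(1)\to T\otimes\Q/\Z(1)$ whose kernel is killed by $e$. So $e^2$ kills $\Br(\Xbar)^{G_{F'}}$, and $b(X)\le e^8$.
\end{proof}

\section{Effective Bounds for K3 Surfaces}

By Proposition \ref{brauer}, it remains only to bound $h(X)$.

\subsection{Picard Rank 20}

\begin{lem}\label{twenty}
(cf.\ \cite{Sha}) If $\rho=20$, then $h(X)$ is bounded by a constant effectively computable from $[F:\Q]$.
\end{lem}

\begin{proof}
Here $C^+(T)$ is an order in an imaginary quadratic field. The sublattice $C^+(T)\subset C(T)$ defines an elliptic curve $E\subset A_X$ with complex multiplication, and $E$ dominates $A_X$. Its Tate module is stable under $r$, so $E$ is defined over $F'$. The class number of $\End(E_{\Qbar})$ is thus at most $c_1[F:\Q]$. By the theorem of Goldfeld and Gross--Zagier \cite{Oes} and the class number formula for orders, the imaginary quadratic orders of bounded class number can be listed effectively. This bounds $h(E)$, and Lemma \ref{dominate} bounds $h(X)$.
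\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{twenty} we may assume that $n=3$, or that $n=4$ and $\eta=1$. Put $M=c_2N^2$, after replacing $c_2$ by a multiple so that $M\ge13$. By Proposition \ref{level}, $J_1(M)$ dominates $A_X$. Both are defined over $F'$, which has degree at most $c_1$. Also $\dim A_X\le8$ and $\dim J_1(M)\le M^2$. Lemmas \ref{dominate} and \ref{jacobian} give
\[
h^+(A_X)\ll M^3+M^2\log(2M^2)\ll N^6.
\]
Proposition \ref{brauer} then gives the bounds for $d(X)$ and $b(X)$, with $\kappa=6c_3$. \qed

\begin{obs}
Theorem \ref{main} can also be read as a lower bound for bad reduction. The product of the primes up to $x$ is at most $4^x$. So once $d(X)b(X)$ exceeds an absolute constant, $X$ has bad reduction at some prime $p\gg\log\big(d(X)b(X)\big)$.
\end{obs}

\subsection{Proof of Theorem \ref{mainF}}

We use two effective results for abelian varieties.

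\begin{thm}\label{Alp}
(Alp\"oge \cite{Alp}) Given $g\ge1$, a totally real field $k$ of odd degree and a finite set $\Sigma$ of places of $k$, one can compute an upper bound for the heights of the $g$-dimensional abelian varieties of $\GL_2$-type over $k$ with good reduction outside $\Sigma$.
\end{thm}

\begin{thm}\label{ell}
(Fuchs--von K\"anel--W\"ustholz \cite{FKW}) Given a number field $k$ and a finite set $\Sigma$ of places of $k$, one can compute an upper bound for the heights of the elliptic curves over $k$ with good reduction outside $\Sigma$.
\end{thm}

By Lemma \ref{twenty} we may assume that $\rho$ is $18$ or $19$.

In case (1), compute $m$ and $S'$ as in Lemma \ref{lift}, and then $u$ as in Lemma \ref{dimension}. None of these depends on $X$. By Proposition \ref{GL2} and Lemma \ref{dimension}, each $B_i$ is of $\GL_2$-type over $F$, has good reduction outside $S'$, and has dimension at most $64u$. Theorem \ref{Alp}, applied for every $g\le64u$, bounds the height of $J=\prod_iB_i$. Since $J$ dominates $A_X$, Lemma \ref{dominate} with $k=F'$ bounds $h(X)$.

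In case (2), the algebra $C^+(T)\otimes\Q$ is $M_2(\Q)$ or $M_2(\Q)\times M_2(\Q)$. So $C(T)\otimes\Q$ is a direct sum of two-dimensional left modules over it. Each of these is a Hodge substructure, and its $\ell$-adic completions are stable under $r$. Hence $A_X$ is isogenous over $F'$ to a product $J$ of at most eight elliptic curves. By Proposition \ref{KS}(3), these have good reduction at the places not above $S\cup\{v\mid3\}$.

The extension $F'/F$ has degree at most $c_1$ and is unramified outside the same set. By the Hermite--Minkowski theorem, $F'$ lies in a finite list of fields that can be computed from $F$ and $S$. Applying Theorem \ref{ell} to each field in the list bounds $h(J)$, and Lemma \ref{dominate} bounds $h(X)$.

In both cases Proposition \ref{brauer} then bounds $d(X)$ and $b(X)$. \qed

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge, \emph{Modularity and effective Mordell I}, arXiv:2109.07917.

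\bibitem{And} Y. Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. 305 (1996).

\bibitem{CTTV} V. Cantoral-Farf\'an, Y. Tang, S. Tanimoto and E. Visse, \emph{Effective bounds for Brauer groups of Kummer surfaces over number fields}, J. London Math. Soc. 97 (2018).

\bibitem{Car} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, in Seminar on Fermat's Last Theorem, CMS Conf. Proc. 17 (1995).

\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{FKW} C. Fuchs, R. von K\"anel and G. W\"ustholz, \emph{An effective Shafarevich theorem for elliptic curves}, 2011.

\bibitem{GR1} \'E. Gaudron and G. R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. 89 (2014).

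\bibitem{GR2} \'E. Gaudron and G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014).

\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. 288 (1972).

\bibitem{Gu} C. Gu, \emph{Potential automorphy of K3 surfaces with large Picard rank}, arXiv preprint, December 2025.

\bibitem{Jav} A. Javanpeykar, \emph{Polynomial bounds for Arakelov invariants of Belyi curves}, Algebra Number Theory 8 (2014).

\bibitem{vK} R. von K\"anel, \emph{The effective Shafarevich conjecture for abelian varieties of $\GL_2$-type}, Forum Math. Sigma 9 (2021).

\bibitem{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. 178 (2009).

\bibitem{MP1} K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).

\bibitem{MP2} K. Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. 152 (2016).

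\bibitem{MW1} D. Masser and G. W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math. Z. 215 (1994).

\bibitem{MW2} D. Masser and G. W\"ustholz, \emph{Refinements of the Tate conjecture for abelian varieties}, in Abelian Varieties (Egloffstein, 1993), de Gruyter (1995).

\bibitem{MuP} M. R. Murty and H. Pasten, \emph{Modular forms and effective Diophantine approximation}, J. Number Theory 133 (2013).

\bibitem{Oes} J. Oesterl\'e, \emph{Nombres de classes des corps quadratiques imaginaires}, S\'eminaire Bourbaki, Exp. 631, Ast\'erisque 121--122 (1985).

\bibitem{Pat} S. Patrikis, \emph{Variations on a theorem of Tate}, Mem. Amer. Math. Soc. 258 (2019).

\bibitem{Rem} G. R\'emond, \emph{Propri\'et\'es de la hauteur de Faltings}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 23 (2022).

\bibitem{Rib} K. Ribet, \emph{Abelian varieties over $\Q$ and modular forms}, in Modular Curves and Abelian Varieties, Progr. Math. 224 (2004).

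\bibitem{Riz} J. Rizov, \emph{Kuga--Satake abelian varieties of K3 surfaces in mixed characteristic}, J. Reine Angew. Math. 648 (2010).

\bibitem{Ser1} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in Algebraic Number Fields (Durham, 1975), Academic Press (1977).

\bibitem{Ser2} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\Qbar/\Q)$}, Duke Math. J. 54 (1987).

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem{Sha} I. R. Shafarevich, \emph{On the arithmetic of singular K3-surfaces}, in Algebra and Analysis (Kazan, 1994), de Gruyter (1996).

\bibitem{She} Y. She, \emph{The unpolarized Shafarevich conjecture for K3 surfaces}, arXiv:1705.09038.

\bibitem{Sil} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992).

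\bibitem{SZ} A. Skorobogatov and Yu. Zarhin, \emph{A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces}, J. Algebraic Geom. 17 (2008).

\bibitem{Tak} T. Takamatsu, \emph{On a cohomological generalization of the Shafarevich conjecture for K3 surfaces}, Algebra Number Theory 14 (2020).

\bibitem{Ull} E. Ullmo, \emph{Hauteur de Faltings de quotients de $J_0(N)$, discriminants d'alg\`ebres de Hecke et congruences entre formes modulaires}, Amer. J. Math. 122 (2000).

\bibitem{VA} A. V\'arilly-Alvarado, \emph{Arithmetic of K3 surfaces}, in Geometry over Nonclosed Fields, Springer (2017).

\end{thebibliography}

\end{document}
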